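\documentclass[10pt]{amsart}
\usepackage[a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title[Toeplitz matrices and Gelfand--Cetlin fibers]{Toeplitz matrices and
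non-displaceable fibers of Gelfand--Cetlin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every unipotent triangular Toeplitz matrix over a non-Archimedean field, of any
characteristic, determines a non-displaceable Gelfand--Cetlin fiber. In the other direction,
we use Ginzburg--Weinstein diffeomorphisms to displace every fiber that violates a tropical
Desnanot--Jacobi or Newton identity. Both results hold for all co-adjoint orbits of $\U(n)$.
They classify the non-displaceable fibers in every orbit of $\U(4)$, in the monotone $\Fl(5)$,
in $\Fl(1,n-1;n)$ with any Kirillov--Kostant--Souriau form, and in an open cone of complete
flag manifolds for each $n$. The monotone $\Fl(n)$ carries an $(n-3)$-parameter family of
non-displaceable tori and, for $n\ge5$, a displaceable monotone Lagrangian fiber.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
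\tableofcontents

\section{Introduction}

This paper is about deciding which fibers of a Gelfand--Cetlin (GC) system can be displaced by
a Hamiltonian diffeomorphism.

Let $\cH_n\cong\mathfrak u(n)^*$ be the space of Hermitian $n\times n$ matrices, $n\ge3$, and let
$A^{(k)}$ be the upper left $k\times k$ block of $A$. For $i,j\ge1$ with $i+j\le n+1$, let
$u_{i,j}(A)$ be the $i$-th largest eigenvalue of $A^{(i+j-1)}$. These functions form a proper map
$\Phi$ from $\cH_n$ onto the cone
\[
\mathcal C_n=\{u\mid u_{i,j+1}\ge u_{i,j}\ge u_{i+1,j}\}.
\]
A point $u\in\mathcal C_n$ is a \emph{pattern}. Its $k$-th \emph{row} consists of the entries with
$i+j=k+1$, and its top ($n$-th) row is written $\lambda$. The GC fiber $L_u=\Phi^{-1}(u)$ lies in
the co-adjoint orbit $\cO_\lambda$, which carries the Kirillov--Kostant--Souriau (KKS) form. We call
$u$ \emph{non-displaceable} if $L_u$ is non-displaceable in $\cO_\lambda$. Adding a scalar matrix, we
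assume $\sum\lambda_i=0$. The pattern $\rho_{i,j}=j-i$ is the center of the GC polytope of the
monotone complete flag manifold $\Fl(n)$.

Nishinou, Nohara, and Ueda \cite{NNU} computed the potential function of the torus fibers and found
a non-displaceable one. Non-torus fibers were described in \cite{CKO1}, and some were shown to be
non-displaceable in \cite{NU,EL}. The result that we extend is the main theorem of Cho, Kim, and Oh.

\begin{theorem}[\cite{CKO2}]\label{thm:CKO}
Let $2\le m\le\lfloor n/2\rfloor$, and replace the entries of $\rho$ with $i,j\le m$ by $0$.
Every point of the segment from $\rho$ to the resulting pattern is non-displaceable.
\end{theorem}

Together with work of Pabiniak \cite{Pa}, the paper \cite{CKO2} also settles the case $n=3$. Kim
\cite{Ki} later found a segment of non-displaceable fibers in the monotone $\Fl(1,n-1;n)$ and asked for
a classification in general \cite[Question 1.2]{Ki}. To our knowledge, a complete answer was known
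only for projective spaces and $\Fl(3)$.

Call a pattern \emph{balanced} if each row has sum zero. For a balanced pattern, let $\delta_{a,b}$
be the sum of the $a$ largest entries of row $a+b$. Then
\[
\delta_{a,0}=\delta_{0,b}=0,\qquad u_{i,j}=\delta_{i,j-1}-\delta_{i-1,j},\qquad\delta_{a,b}(\rho)=ab .
\]
A \emph{valued field} is a field $K$, of any characteristic, with a non-Archimedean absolute value.
For $h=(h_1,\dots,h_{n-1})\in K^{n-1}$, put $h_0=1$, $h_k=0$ for $k<0$, and
\[
\Delta_{a,b}(h)=\det(h_{b+j-i})_{1\le i,j\le a}\qquad(a+b\le n).
\]

\begin{definition}
A balanced pattern is \emph{Toeplitz} if there are a valued field $K$ and $h\in K^{n-1}$ such that
$\delta_{a,b}=\log|\Delta_{a,b}(h)|$ for all $a+b\le n$.
\end{definition}

\begin{thmx}\label{thm:A}
For every $\lambda$, every Toeplitz pattern is non-displaceable.
\end{thmx}

Each $h$ produces a Toeplitz pattern (Lemma~\ref{lem:max}). Moreover, every torus fiber at which a
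potential function deformed by Schubert divisors has a critical point is Toeplitz
(Proposition~\ref{prop:crit}). So Theorem~\ref{thm:A} includes all that the method of \cite{CKO2} can detect.

Say that a finite list of real numbers is \emph{tied} if its maximum occurs at least twice.

\begin{thmx}\label{thm:B}
For every $\lambda$, a non-displaceable pattern is balanced, and the following lists are tied:
\begin{gather}
\bigl(2\delta_{a,b},\ \delta_{a+1,b}+\delta_{a-1,b},\ \delta_{a,b+1}+\delta_{a,b-1}\bigr)
\quad\text{for }a,b\ge1,\ a+b\le n-1,\tag{D}\\
\bigl(\delta_{1,k}+\delta_{m-k,1}\bigr)_{0\le k\le m}\quad\text{for }3\le m\le n-1.\tag{N}
\end{gather}
\end{thmx}

The two theorems meet in the cases below. Call a finite sequence \emph{lopsided} if it is constant,
or if it has an entry that is the only one $\ge$ the mean, or the only one $\le$ the mean, and deleting
this entry leaves a lopsided sequence. For each $n$ the lopsided $\lambda$ include a non-empty open cone,
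for instance all $\lambda$ whose gaps $\lambda_i-\lambda_{i+1}$ decrease fast enough.

\begin{thmx}\label{thm:C}
In each of the following cases, a pattern is non-displaceable if and only if it is balanced and
satisfies \textup{(D)} and \textup{(N)}.
\begin{enumerate}
\item $n\le4$ and $\lambda$ is arbitrary.
\item $\lambda=(4,2,0,-2,-4)$, so that $\cO_\lambda$ is the monotone $\Fl(5)$.
\item $\lambda=(\lambda_1,0,\dots,0,-\lambda_1)$ with $\lambda_1>0$. Here the non-displaceable patterns form the arc
\[
\delta_{a,b}=\max\{0,\ \lambda_1-(n-a-b)y\}\quad(a,b\ge1),\qquad \tfrac{\lambda_1}{n-1}\le y\le\lambda_1 .
\]
\item $\lambda$ is lopsided. Here exactly one fiber is non-displaceable.
\end{enumerate}
In \textup{(1)--(3)} the non-displaceable patterns are exactly the Toeplitz ones.
\end{thmx}

A sequence $(\lambda_1,c,\dots,c,\lambda_n)$ with $c\ne0$ is lopsided. Hence (3) and (4) cover every
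KKS form on $\Fl(1,n-1;n)$.

We return to the monotone $\Fl(n)$. A \emph{block} is a set
\[
B=\{(i,j)\mid p<i\le p+m,\ q<j\le q+m\},\qquad p,q\ge0,\quad m\ge2,\quad p+q+2m-1\le n .
\]
Let $u^B$ be the pattern equal to $q-p$ on $B$ and to $\rho$ elsewhere.

\begin{thmx}\label{thm:D}
Let $\cO_\lambda$ be the monotone $\Fl(n)$, with $\lambda$ the top row of $\rho$.
\begin{enumerate}
\item For every block $B$, every point of the segment from $\rho$ to $u^B$ is non-displaceable.
\item The set of positions of non-displaceable torus fibers has a linear image in $\R^{n-3}$ with
non-empty interior.
\item For $n\ge5$ there is a displaceable monotone Lagrangian fiber. Every point other than $\rho$ on
the segment from $\rho$ to its position is displaceable too.
\end{enumerate}
\end{thmx}

Theorem~\ref{thm:CKO} is part (1) with $p=q=0$. It gives $\lfloor n/2\rfloor-1$ segments, whereas there are
about $n^3/12$ blocks. Segments from the center to monotone fibers were proposed in \cite{CKO2} as
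candidates for non-displaceable positions. Part (3) shows that some of them fail.

\begin{example}
In the monotone $\Fl(4)$ the non-displaceable set is the union of the three segments of
Theorem~\ref{thm:D}(1), one of which appears in \cite{CKO2}. In $\Gr(2,4)$ it is the whole segment from
the monotone torus to the monotone $\U(2)$-fiber. A part of this segment is Toeplitz only over fields
of mixed characteristic $(0,2)$. See Example~\ref{ex:small}.
\end{example}

\begin{remark}
We do not obtain a classification for all $\lambda$. The natural guess is that the converse of
Theorem~\ref{thm:A} always holds, and this remains open. Remark~\ref{rem:gap} exhibits, for large $n$,
patterns that Theorems~\ref{thm:A} and \ref{thm:B} leave undecided.
\end{remark}

\begin{remark}
The description of the critical points by Toeplitz matrices is due to Rietsch \cite{R1}, following Peterson.
The totally positive critical point was tropicalized in \cite{J,JR,R2}. The blocks above are the square
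blocks of a Pad\'e table \cite{Gr}. Theorem~\ref{thm:B} rests on a theorem of Alekseev and Meinrenken
\cite{AM}, whose tropical limit was studied in \cite{ALL}. Singular values were related to
tropical recurrences by Speyer \cite{Sp}. Coefficients with torsion were used to obtain Lagrangian
intersection results in \cite{EL,TV}.
\end{remark}

\section{Lagrangian Floer theory over valued fields}\label{sec:floer}

In this section we solve the critical point equation over an arbitrary valued field and prove
Theorem~\ref{thm:A}. We freely enlarge a valued field by adjoining indeterminates of prescribed absolute value,
using the Gauss norm. In particular we may assume that $|K^\times|=\R_{>0}$ and that the residue field is infinite.

\subsection{Two facts on displaceability}

The second part of the next lemma is proved for fixed $\lambda$ in \cite{CKO2}. Letting $\lambda$ vary
is what gives access to partial flag manifolds.

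\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item Let $\psi$ be a Hamiltonian diffeomorphism of an orbit $\cO'\subset\cH_k$, $k\le n$. There is a Hamiltonian
diffeomorphism $\tilde\psi$ of $\cO_\lambda$ that preserves $\{A\mid A^{(k)}\in\cO'\}$ and satisfies
$\tilde\psi(A)^{(k)}=\psi(A^{(k)})$ on this set.
\item The non-displaceable patterns form a closed subset of $\mathcal C_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend a Hamiltonian for $\psi$ to a compactly supported function $F_t$ on the Poisson manifold $\cH_k$.
Its flow preserves all orbits. The map $A\mapsto A^{(k)}$ is Poisson, so the flow of $F_t(A^{(k)})$ covers that of
$F_t$. This gives (1). For (2), take $k=n$ and suppose that $\psi$ displaces $L_u$. The extended flow displaces a
neighborhood of $L_u$ in $\cH_n$. As $\Phi$ is proper, this neighborhood contains $L_{u'}$ for all $u'$ near $u$.
\end{proof}

\subsection{Potential functions}

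Let $u$ be an interior point of $\mathcal C_n$. Then $L=L_u$ is a Lagrangian torus of dimension $N=n(n-1)/2$ in
the complete flag manifold $X=\cO_\lambda$. An \emph{edge} is a pair of indices $(v,w)$ of the form
$((i,j+1),(i,j))$ or $((i,j),(i+1,j))$. Edges correspond to the inequalities $u_v\ge u_w$. We absorb a factor
$2\pi$ into $\omega$.

\begin{theorem}[{\cite[Sections 9--10]{NNU}, \cite[Sections 2.1--2.2]{CKO2}}]\label{thm:NNU}
There is a compatible almost complex structure $J$ on $X$ with the following properties.
\begin{enumerate}
\item Non-constant $J$-holomorphic spheres have positive Chern number. Non-constant $J$-holomorphic discs
on $L$ have Maslov index at least two.
\item The discs of Maslov index two are regular. Their classes $\beta_{v,w}$ are indexed by the edges, and each has
count $n_\beta=1$ through a generic point.
\item $\omega(\beta_{v,w})=u_v-u_w$ and $\partial\beta_{v,w}=\epsilon_v-\epsilon_w$. Here $\epsilon_v=0$ for $v$ in the top row,
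and the remaining $\epsilon_v$ form a basis of $H_1(L;\Z)$.
\item There are cycles $\mathscr D_1,\dots,\mathscr D_{n-1}$ of codimension two, disjoint from $L$, such that
$\beta_{v,w}\cap\mathscr D_i$ is $1$ if $(v,w)=((i,j),(i+1,j))$ for some $j$, and $0$ otherwise.
\end{enumerate}
\end{theorem}

A \emph{critical character} over $K$ is a homomorphism $\chi\colon H_2(X,L;\Z)\to K^\times$ such that
\begin{equation}\label{eq:char}
|\chi(\beta)|=\ee^{-\omega(\beta)}\ \text{ for all }\beta,\qquad
\sum_\beta n_\beta\,\chi(\beta)\,\partial\beta=0\ \text{ in }H_1(L;K),
\end{equation}
the sum being over the classes of Maslov index two.

\begin{proposition}\label{prop:floer}
If a critical character exists over some valued field, then $L$ is non-displaceable.
\end{proposition}

Let $\Lambda$ be the Novikov field over $\C$, with $|T|=\ee^{-1}$. A critical character over $\Lambda$ amounts to a bulk
deformation by Schubert divisors together with a critical point of the deformed potential function. In that case the
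proposition is the criterion of \cite{FOOO} used in \cite{CKO2}. The general case is proved in Section~\ref{sec:proof}.

\subsection{Critical points and Toeplitz matrices}

We use the Jacobi--Trudi functions $s_\mu(h)=\det(h_{\mu_i+j-i})$, for which we refer to \cite[Chapter I]{M}.
Thus $\Delta_{a,b}=s_{(b^a)}$. Put $h(x)=\sum h_kx^k$ and $e_k=\Delta_{k,1}$. Then $\sum e_kx^k=1/h(-x)$ modulo $x^n$, and
$\Delta_{a,b}=\det(e_{a+j-i})_{1\le i,j\le b}$. With $\Delta_{-1,b}=\Delta_{a,-1}=0$, the Desnanot--Jacobi identity gives
\begin{equation}\label{eq:DJ}
\Delta_{a,b}^2=\Delta_{a+1,b}\Delta_{a-1,b}+\Delta_{a,b+1}\Delta_{a,b-1}\qquad(1\le a+b\le n-1).
\end{equation}

\begin{proposition}\label{prop:crit}
Let $u$ be an interior point of $\mathcal C_n$ with $\sum\lambda_i=0$. Then $L_u$ has a critical character over $K$
if and only if $u$ is Toeplitz over $K$.
\end{proposition}

\begin{proof}
Consider the map $\beta\mapsto(\partial\beta,(\beta\cap\mathscr D_i)_i)$ from $H_2(X,L)$ to $\Z^N\oplus\Z^{n-1}$. The images of the
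$\beta_{v,w}$ generate the target. By the exact sequence $H_2(X)\to H_2(X,L)\to H_1(L)\to0$, the source is generated by
$N+n-1$ elements. So the map is an isomorphism, and the $\beta_{v,w}$ generate $H_2(X,L)$.

Given an array $(y_{i,j})_{i+j\le n+1}$ in $K^\times$, put $Q_i=y_{i,n+1-i}$. Define $\chi$ by sending $\epsilon_{i,j}$ to
$y_{i,j}/Q_i$ and the $i$-th generator of $\Z^{n-1}$ to $Q_i/Q_{i+1}$. Then $\chi(\beta_{v,w})=y_v/y_w$. Every homomorphism
arises in this way from an array with $y_{1,1}=1$. For such an array, \eqref{eq:char} says that
$|y_v|=\ee^{u_{1,1}-u_v}$ and
\begin{equation}\label{eq:crit}
y_{i,j+1}+y_{i-1,j}=y_{i,j}^2\Bigl(\frac1{y_{i+1,j}}+\frac1{y_{i,j-1}}\Bigr)\qquad(i+j\le n),
\end{equation}
where $y_{0,j}=1/y_{i,0}=0$.

Suppose that $h$ exhibits $u$ as Toeplitz, and put
\begin{equation}\label{eq:y}
y_{i,j}=\Delta_{i-1,j}/\Delta_{i,j-1}.
\end{equation}
Then $|y_v|=\ee^{-u_v}$ and $u_{1,1}=0$. By \eqref{eq:DJ},
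\[
y_{i,j+1}+y_{i-1,j}=\frac{\Delta_{i-1,j}^2}{\Delta_{i,j}\Delta_{i-1,j-1}},\qquad
\frac1{y_{i+1,j}}+\frac1{y_{i,j-1}}=\frac{\Delta_{i,j-1}^2}{\Delta_{i,j}\Delta_{i-1,j-1}},
\]
which proves \eqref{eq:crit}.

Conversely, given a critical character, put $h_k=1/y_{1,k+1}$. Argue by induction on $i+j$ and then on $i$. The computation
above involves no division by $\Delta_{i+1,j-1}$, and it shows that \eqref{eq:crit} forces
$1/y_{i+1,j}=\Delta_{i+1,j-1}/\Delta_{i,j}$. Hence all $\Delta_{a,b}$ are non-zero and \eqref{eq:y} holds. The product of the $y_v$
over a row is therefore $1$, so row $k$ of $u$ has sum $ku_{1,1}$. Taking $k=n$ gives $u_{1,1}=0$. Thus $u$ is balanced and
$\delta_{a,b}=\log|\Delta_{a,b}|$.
\end{proof}

\begin{lemma}\label{lem:cone}
If $u$ is Toeplitz, so is $su+s'\rho$ for all $s,s'\ge0$.
\end{lemma}

\begin{proof}
Replace the absolute value by its $s$-th power, and $h_k$ by $z^kh_k$ with $|z|=\ee^{s'}$. The second step multiplies
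$\Delta_{a,b}$ by $z^{ab}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $u$ be Toeplitz and $\varepsilon>0$. Then $u+\varepsilon\rho$ is Toeplitz and lies in the interior of $\mathcal C_n$. It is
non-displaceable by Propositions~\ref{prop:crit} and \ref{prop:floer}. Let $\varepsilon\to0$ and apply Lemma~\ref{lem:lift}(2).
\end{proof}

The next lemma is our source of Toeplitz patterns. For a matrix $M$ over $K$, let $\|M\|_a$ be the largest absolute value of an
$a\times a$ minor.

\begin{lemma}\label{lem:max}
For every $h\in K^{n-1}$ there is a Toeplitz pattern with
\[
\delta_{a,b}=\log\max_{\mu\subset(b^a)}|s_\mu(h)|\qquad(a+b\le n).
\]
\end{lemma}

\begin{proof}
Put $\sigma_i(M)=\min\{\|M-M'\|_1\mid\operatorname{rank}M'<i\}$. The Smith normal form over the valuation ring gives
$\sigma_1\cdots\sigma_a=\|M\|_a$. Let $T_k=(h_{j-i})_{1\le i,j\le k}$. Deleting the last column of $T_{k+1}$ leaves $T_k$ and a zero
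row, so $\sigma_i(T_{k+1})\ge\sigma_i(T_k)\ge\sigma_{i+1}(T_{k+1})$. Hence the numbers $\log\sigma_i(T_k)$ form a pattern, which is
balanced because $\det T_k=1$.

The $a\times a$ minors of $T_{a+b}$ are the skew functions $s_{\mu/\nu}$ with $\mu,\nu\subset(b^a)$. Each is an integer combination of
the $s_\kappa$ with $\kappa\subset\mu$. So $\delta_{a,b}=\log\|T_{a+b}\|_a$ is given by the stated formula.

Finally, adjoin indeterminates $g_1,\dots,g_{n-1}$ of absolute value $1$, and let $h'(x)=h(x)g(x)$ modulo $x^n$, with $g_0=1$. Then
\[
\Delta_{a,b}(h')=\sum_{\mu\subset(b^a)}s_\mu(h)\,s_{\mu^\vee}(g),
\]
where $\mu^\vee$ is the complement of $\mu$ in the rectangle. The $s_{\mu^\vee}(g)$ belong to a $\Z$-basis of $\Z[g_1,g_2,\dots]$, so they
are linearly independent over the residue field. Thus $|\Delta_{a,b}(h')|=\max_\mu|s_\mu(h)|$.
\end{proof}

\section{Displacement of Gelfand--Cetlin fibers}

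In this section we prove Theorem~\ref{thm:B}. We construct several Hamiltonian images of a fiber. A point common to
two of them, followed under rescaling, yields a matrix over a valued field whose minors are prescribed by $u$.

\subsection{Chains of intervals}

Let $\U(n)^*$ be the group of complex upper triangular matrices with positive diagonal. It has the standard Poisson--Lie structure,
defined by the Iwasawa decomposition of $\mathfrak{gl}_n(\C)$ and the form $\operatorname{Im}\operatorname{tr}(\xi\eta)$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{AM}; see also \cite[Section 2.2]{ALL}}]\label{thm:AM}
There are diffeomorphisms $\gamma\colon\cH_n\to\U(n)^*$, $n\ge1$, such that $\gamma(A)^{(k)}=\gamma(A^{(k)})$ and the singular values of
$\gamma(A)$ are the exponentials of the eigenvalues of $A$. They are Poisson once the structure on $\U(n)^*$ is multiplied by a suitable constant.
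\end{theorem}

Here we have identified $M\in\U(n)^*$ with the positive matrix $M^*M$ and rescaled $A$ by $2$.

A \emph{chain} $\mathbf I$ is a sequence $I_1\subset\dots\subset I_n=[1,n]$ of intervals of integers with $|I_k|=k$. Write $M_I$ for the
principal submatrix of $M$ on $I$. Let $L_u^{\mathbf I}\subset\cO_\lambda$ be the set of $A$ such that, for each $k$, the logarithms of the
singular values of $\gamma(A)_{I_k}$ form row $k$ of $u$.

\begin{proposition}\label{prop:chain}
For every pattern $u$ and chain $\mathbf I$, some Hamiltonian diffeomorphism of $\cO_\lambda$ maps $L_u$ onto $L_u^{\mathbf I}$.
\end{proposition}

\begin{proof}
Let $w$ be the permutation matrix that reverses the basis, and put $\iota(M)=wM^*w$. The automorphism $g\mapsto w(g^*)^{-1}w$ of
$\mathrm{GL}_n(\C)$ preserves $\U(n)$ and $\U(n)^*$ and changes the sign of the form. So it is anti-Poisson on $\U(n)^*$. Inversion is
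anti-Poisson as well, and hence $\iota$ is Poisson. Also, $\iota(M)_{[p,q]}$ has the same singular values as $M_{[n+1-q,\,n+1-p]}$.

Thus $\vartheta=\gamma^{-1}\iota\gamma$ is a Poisson diffeomorphism of $\cH_n$ that preserves each orbit. So is
$\vartheta_t(A)=t^{-1}\vartheta(tA)$ for $0<t\le1$. Since $\vartheta(0)=0$, this family extends smoothly to $t=0$. The limit $\vartheta_0$ is a linear Poisson
automorphism that preserves spectra, so it is conjugation by a unitary matrix. Hence $\vartheta|_{\cO_\lambda}$ is symplectically isotopic to the
identity. It is Hamiltonian because $\cO_\lambda$ is simply connected.

Now use induction on $n$, the case $n=1$ being trivial. The map $\vartheta$ sends $L_u^{\mathbf I}$ to the set defined by the reflected chain. So we may
assume $I_{n-1}=[1,n-1]$. Let $u'$ and $\mathbf I'$ be obtained by dropping the top row and $I_n$. By Theorem~\ref{thm:AM},
\[
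L_u^{\mathbf I}=\{A\in\cO_\lambda\mid A^{(n-1)}\in L_{u'}^{\mathbf I'}\},\qquad L_u=\{A\in\cO_\lambda\mid A^{(n-1)}\in L_{u'}\}.
\]
The induction hypothesis and Lemma~\ref{lem:lift}(1) finish the proof.
\end{proof}

\subsection{The non-Archimedean limit}

Let $D_a(M)$ be the minor of $M$ on its first $a$ rows and last $a$ columns, with $D_0=1$.

\begin{theorem}\label{thm:two}
Let $u$ be non-displaceable. Then $u$ is balanced. For any two chains $\mathbf I,\mathbf J$ there is a unipotent upper triangular matrix $Y$ over
a valued field such that
\[
\log|D_a(Y_I)|=\delta_{a,|I|-a}\qquad\text{for all }I\in\mathbf I\cup\mathbf J,\ 0\le a\le|I|.
\]
\end{theorem}

\begin{proof}
The diagonal entries of $A\in L_u$ are the differences of consecutive row sums of $u$. As in \cite{Pa}, a permutation matrix displaces $L_u$ unless they are
all equal. So they vanish and $u$ is balanced.

For each integer $s\ge1$ the pattern $su$ is non-displaceable. By Proposition~\ref{prop:chain}, $L_{su}^{\mathbf I}$ meets $L_{su}^{\mathbf J}$.
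Let $M_s$ be the image under $\gamma$ of a common point. Since $\det(M_s)_{I_k}=1$ for all $k$, the matrix $M_s$ is unipotent. The product of
the $a$ largest singular values of a matrix is the operator norm of its $a$-th exterior power. Therefore, for $I\in\mathbf I\cup\mathbf J$, the largest modulus of an
$a\times a$ minor of $(M_s)_I$ equals $\exp(s\delta_{a,|I|-a})$ up to a factor bounded above and below in terms of $n$.

Fix a non-principal ultrafilter on the positive integers. On the ring of complex sequences $x=(x_s)$ of at most exponential growth, let $|x|$ be the limit of
$|x_s|^{1/s}$ along the ultrafilter. This is multiplicative and ultrametric, and the quotient by $\{|x|=0\}$ is a valued field. The $M_s$ define a unipotent
upper triangular matrix $M$ over it, with $\log\|M_I\|_a=\delta_{a,|I|-a}$ for $I\in\mathbf I\cup\mathbf J$.

Let $g,g'$ be unipotent upper triangular matrices whose entries above the diagonal are indeterminates of absolute value $1$. Put $Y=gMg'$. Since $I$ is an interval,
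$Y_I=g_IM_Ig'_I$. By the Cauchy--Binet formula, $D_a(Y_I)$ is a sum over all $a\times a$ minors of $M_I$. Each is multiplied by a minor of $g_I$ on the first $a$ rows and a
minor of $g'_I$ on the last $a$ columns. These products are non-zero over every field and have distinct weights under conjugation of $g$ and $g'$ by diagonal matrices. So
they are linearly independent over the residue field, and $|D_a(Y_I)|=\|M_I\|_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If non-zero elements of a valued field sum to zero, their absolute values are tied.

For (D), put $k=a+b$. Choose $\mathbf I$ containing $[2,k]\subset[1,k]\subset[1,k+1]$, and $\mathbf J$ containing $[2,k+1]$. The Desnanot--Jacobi identity for the upper right
$(a+1)\times(a+1)$ corner of $Y_{[1,k+1]}$ reads
\[
D_a(Y_{[1,k]})\,D_a(Y_{[2,k+1]})=D_{a+1}(Y_{[1,k+1]})\,D_{a-1}(Y_{[2,k]})+D_a(Y_{[1,k+1]})\,D_a(Y_{[2,k]}).
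\]
The logarithms of the absolute values of the three terms form the list (D).

For (N), choose $\mathbf I$ containing $[1,k+1]$ and $\mathbf J$ containing $[k+1,m+1]$, for all $0\le k\le m$. We have
\[
\sum_{k=0}^mY_{1,k+1}\,(Y^{-1})_{k+1,m+1}=0,
\]
where $Y_{1,k+1}=D_1(Y_{[1,k+1]})$ and $(Y^{-1})_{k+1,m+1}=\pm D_{m-k}(Y_{[k+1,m+1]})$. This gives (N).
\end{proof}

\section{Classification of non-displaceable fibers}

We now prove Theorem~\ref{thm:C}. By Theorems~\ref{thm:A} and \ref{thm:B}, in cases (1)--(3) it suffices to show that a balanced pattern satisfying (D) and (N) is Toeplitz.
Throughout, $|K^\times|=\R_{>0}$ and the residue field is infinite.

\subsection{Orbits of $\U(3)$ and $\U(4)$}

\begin{lemma}\label{lem:dist}
Let $p_1,\dots,p_l\in K$ and $r_1,\dots,r_l>0$. If $(r_i,r_j,|p_i-p_j|)$ is tied for all $i\ne j$, then some $y\in K$ satisfies $|y-p_i|=r_i$ for all $i$.
\end{lemma}

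\begin{proof}
Let $r_1$ be the smallest radius, so that $r_i=\max(r_1,|p_1-p_i|)$ for all $i$. Take $|y-p_1|=r_1$ with $y-p_1$ outside finitely many residue classes. Then
$|y-p_i|=\max(r_1,|p_1-p_i|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Put $H_k=\exp\delta_{1,k}$, $E_k=\exp\delta_{k,1}$ and $S=\exp\delta_{2,2}$. For $n=4$ the identities \eqref{eq:DJ} are
\[
h_1^2=h_2+e_2,\qquad h_2^2=h_1h_3+\Delta_{2,2},\qquad e_2^2=h_1e_3+\Delta_{2,2}.
\]
The hypothesis is that the lists
\[
(H_1^2,H_2,E_2),\quad(H_2^2,H_1H_3,S),\quad(E_2^2,H_1E_3,S),\quad(E_3,H_1E_2,H_1H_2,H_3)
\]
are tied. Choose $h_1$ with $|h_1|=H_1$. Lemma~\ref{lem:dist}, applied to the points $0$ and $h_1^2$, gives $h_2$ with $|h_2|=H_2$ and $|e_2|=E_2$. This settles $n=3$.

For $n=4$ we claim that these choices can be made so that $(H_3,E_3,H_1\tau)$ is tied, where $\tau=|h_2-e_2|$. If $H_2\ne E_2$, then $\tau=\max(H_2,E_2)$ and the claim is (N).
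Suppose $H_2=E_2$, so that $H_1^2\le H_2$. Put
\[
\tau=\min\{H_2,\ \max(H_3,E_3)/H_1\}.
\]
If $\max(H_3,E_3)\le H_1H_2$, then $H_1\tau=\max(H_3,E_3)$. Otherwise (N) gives $H_3=E_3>H_1\tau$. In both cases the triple is tied. To realize this value of $\tau$, take $K$ of
characteristic zero with
\[
|2|=\max(H_1^2,\tau)/H_2\in(0,1].
\]
Such a field is an extension of $\Q$ with the trivial absolute value or a power of the $2$-adic one. Choose $h_1$ and $z$ with $|h_1|=H_1$, $|z|=\tau$ and
$|h_1^2\pm z|=\max(H_1^2,\tau)$. Put $h_2=(h_1^2+z)/2$. Then $e_2=(h_1^2-z)/2$, so $|h_2|=|e_2|=H_2$ and $h_2-e_2=z$. This proves the claim.

Since $|h_2^2-e_2^2|=H_1^2\tau$, Lemma~\ref{lem:dist} applies to the points $0,h_2^2,e_2^2$ with radii $S,H_1H_3,H_1E_3$. Let $y$ be the resulting point and put
$h_3=(h_2^2-y)/h_1$. Then $\Delta_{2,2}=y$ and $e_3=(e_2^2-y)/h_1$, so every minor has the required absolute value.
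\end{proof}

\subsection{The monotone $\Fl(5)$}

For a balanced pattern in the monotone $\Fl(n)$, put $d_{a,b}=ab-\delta_{a,b}$. It vanishes when $a=0$, $b=0$ or $a+b=n$. Condition (D) says that the \emph{minimum} of
\begin{equation}\label{eq:d}
\bigl(2d_{a,b},\ d_{a+1,b}+d_{a-1,b},\ d_{a,b+1}+d_{a,b-1}\bigr)
\end{equation}
occurs twice. This forces $d\ge0$. Indeed, if the minimum of $d$ were negative and attained at $(a,b)$, it would also be attained at $(a+1,b)$ or $(a,b+1)$, and eventually on the top row.

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
By part (1), the first four rows form a Toeplitz pattern. After replacing $h_k$ by $z^kh_k$ with $|z|=\ee^{-1}$, we have $|\Delta_{a,b}|=\exp(-d_{a,b})\le1$ for $a+b\le4$.
Let $h_4$ be an indeterminate of absolute value $1$. It remains to check that $|\Delta_{a,b}|=1$ for $a+b=5$; we can then undo the scaling.

This is clear for $h_4$ and for $e_4\in-h_4+\Z[h_1,h_2,h_3]$. The minor $\Delta_{2,3}=h_3^2-h_2h_4$ has absolute value $\max(|h_3|^2,|h_2|)$. At $(a,b)=(1,3)$ the list \eqref{eq:d} is
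$(2d_{1,3},0,d_{1,2})$, so $|h_3|=1$ or $|h_2|=1$. The minor $\Delta_{3,2}=e_3^2-e_2e_4$ is treated in the same way.
\end{proof}

\begin{example}\label{ex:small}
In the monotone $\Fl(4)$, condition \eqref{eq:d} says that $d\ge0$ and at most one of $d_{1,1},d_{1,2},d_{2,1}$ is non-zero. Then (N) holds, and the pattern inequalities give $d\le1$.
These are the three segments of Theorem~\ref{thm:D}(1).

For $\Gr(2,4)$ take $\lambda=(2,2,-2,-2)$. A balanced pattern has lower rows $(2,0,-2)$, $(c,-c)$, $(0)$ with $0\le c\le2$. Conditions (D) and (N) hold exactly when $c\le1$.
A corresponding $h$ has $|h_1|=\ee^c$ and $|h_2|=|h_3|=|e_3|=\ee^2$. From $e_3-h_3=h_1(h_1^2-2h_2)$ we get $|h_1^2-2h_2|\le\ee^{2-c}$. For $0<c<1$ this forces $|2|<1$. For
$\frac23<c<1$ it also excludes characteristic two.
\end{example}

\subsection{Two families for all $n$}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
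Row $k+1$ of a balanced pattern is $(f_k,0,\dots,0,-f_k)$ for $k\ge1$, where $0=f_0\le f_1\le\dots\le f_{n-1}=\lambda_1$. So $\delta_{a,b}=f_{a+b-1}$ for $a,b\ge1$. Condition (D) at $(1,b)$ says that
$(2f_b,\ f_{b+1},\ f_{b+1}+f_{b-1})$ is tied.

Let $p$ be the first index with $f_p>0$. If $p=n-1$, put $y=\lambda_1$. Otherwise put $y=f_{p+1}-f_p$. The case $b=p$ gives $y\ge f_p$, and the cases $b>p$ give $2f_b=f_{b+1}+f_{b-1}$.
Hence $f_k=\max\{0,\lambda_1-(n-1-k)y\}$ for all $k$, with $\lambda_1/(n-1)\le y\le\lambda_1$.

Given such a $y$, choose $\alpha,\eta\in K$ with $|\alpha|=\ee^y$, $|\eta|=\ee^{\lambda_1-(n-1)y}\le1$ and $|1-\eta|=1$. Let
\[
h(x)=\frac{1-(1-\eta)\alpha x}{1-\alpha x}.
\]
A non-empty partition $\mu$ has $s_\mu(h)=0$ unless it is a hook, and $s_{(r,1^s)}(h)=\eta(\eta-1)^s\alpha^{r+s}$. The largest hook in $(b^a)$ has $a+b-1$ boxes. So Lemma~\ref{lem:max} produces
the required pattern.
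\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(4)]
A smooth map with Poisson commuting components on a closed symplectic manifold has a non-displaceable fiber \cite{EP}. We apply this to the coefficients of the characteristic polynomials of the
$A^{(k)}$. It remains to show that at most one balanced pattern with top row $\lambda$ satisfies (D).

We use induction on $n$. The claim is clear if $\lambda$ is constant. Otherwise, using the symmetry $u_{i,j}\mapsto-u_{j,i}$, which exchanges $\delta_{a,b}$ and $\delta_{b,a}$, we may assume that
$\lambda_2<0$ and that $(\lambda_2,\dots,\lambda_n)$ is lopsided. Then $u_{2,j}\le\lambda_2<0$ for all $j$, and so
\[
\delta_{2,b}=\delta_{1,b+1}+u_{2,b+1}<\delta_{1,b+1}+\delta_{1,b-1}.
\]
Now (D) at $(1,b)$ gives $2\delta_{1,b}=\delta_{1,b+1}+\delta_{1,b-1}$. Hence $u_{1,b+1}=\delta_{1,b}=b\alpha$, where $\alpha=\lambda_1/(n-1)$. The array $u'_{i,j}=u_{i+1,j}+\alpha$ is a balanced pattern of
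size $n-1$ with $\delta'_{a,b}=\delta_{a+1,b}-b\alpha$. It satisfies (D), and its top row $(\lambda_2+\alpha,\dots,\lambda_n+\alpha)$ is lopsided. So $u'$ is determined, and therefore so is $u$.
\end{proof}

\begin{remark}\label{rem:gap}
In the monotone $\Fl(n)$, let $d_{a,b}$ be small and positive when $a,b\ge2$ are both even and $a+b<n$, and zero otherwise. Then (D) and (N) hold. This gives about $n^2/8$ free parameters.
By Abhyankar's inequality, the $\delta_{a,b}$ of a Toeplitz pattern span a $\Q$-vector space of dimension at most $n$. So for large $n$ most of these patterns are not Toeplitz. We do not know whether
they are displaceable.
\end{remark}

\section{Monotone complete flag manifolds}

In this section we prove Theorem~\ref{thm:D}. The field $\Lambda$ suffices here. For $h\in\Lambda^{n-1}$, apply Lemma~\ref{lem:max} to $(T^{-k}h_k)_k$. This gives a Toeplitz pattern $u[h]$ with
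\begin{equation}\label{eq:uh}
\delta_{a,b}=\max_{\mu\subset(b^a)}\bigl(|\mu|+\log|s_\mu(h)|\bigr),
\end{equation}
where $|\mu|$ is the number of boxes.

\subsection{Blocks}

\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
By Lemma~\ref{lem:cone} and Theorem~\ref{thm:A}, it suffices to show that $u^B$ is Toeplitz. Put $k=p+q+m$. Choose generic complex numbers $\alpha_i,\beta_j$, and a generic $h\in\C^{n-1}$ subject to
\[
h(x)\equiv R(x):=\frac{\prod_{j\le q}(1+\beta_jx)}{\prod_{i\le p}(1-\alpha_ix)}\mod x^k .
\]
The hook theorem \cite{BR} says that $s_\mu(R)\ne0$ if and only if $\mu_{p+1}\le q$.

We claim that $\Delta_{a,b}(h)\ne0$ outside $W=\{(a,b)\mid p<a<p+m,\ q<b<q+m\}$. It is enough that $\Delta_{a,b}$ be a non-zero polynomial in the free variables $h_k,\dots,h_{n-1}$.
\begin{itemize}
\item If $a\le p$ or $b\le q$, specialize to $h=R$.
\item If $b\ge k$, then $\Delta_{a,b}$ is monic in $h_b$. If $a\ge k$, use instead the free variables $e_k,\dots,e_{n-1}$; then $\Delta_{a,b}$ is monic in $e_a$.
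\item In the remaining case $a\ge p+m$ or $b\ge q+m$, and $r=a+b-k$ satisfies $1\le r<\min(a,b)$. The variable $h_k$ fills a diagonal of length $r$, and the coefficient of $h_k^r$ is
$\pm\Delta_{a-r,b-r}(R)$. This is non-zero, because $a-r=k-b\le p$ or $b-r=k-a\le q$.
\end{itemize}
By \eqref{eq:uh}, the pattern $u=u[h]$ has $\delta_{a,b}=ab$ outside $W$. Hence $u=\rho$ outside $B$.

If $a+b=k$ and $\mu\subset(b^a)$, then $s_\mu(h)=s_\mu(R)$. So the hook theorem gives
\[
\delta_{a,b}=ab-(a-p)(b-q)\qquad(a+b=k,\ a\ge p,\ b\ge q).
\]
It follows that the $m$ entries of $B$ in row $k$ all equal $q-p$. They include $u_{p+1,q+m}$ and $u_{p+m,q+1}$, which are the largest and the smallest entries of $B$. Thus $u=u^B$.
\end{proof}

\subsection{A family with $n-3$ parameters}

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
Let $f=\sum f_kx^k$ be the power series with $f=x(1-f^2)$. Then $f=\sum_j(-1)^jC_jx^{2j+1}$, where the $C_j$ are the Catalan numbers. Take $h(x)=1+f(x)$. Since $f$ is odd,
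\[
\sum e_kx^k=\frac1{1-f}=1+x+xf .
\]
So $h_k=0$ for even $k\ge2$, and $e_k=0$ for odd $k\ge3$.

We claim that $\Delta_{a,b}$ and $\Delta_{a-1,b-1}$ never both vanish, for $a,b\ge1$. Suppose first that $b\ge a$. The $C_j$ are the even moments of the semicircle law $\nu$. So, up to a non-zero factor, $\Delta_{a,b}$ is
the Gram determinant of the form $\int P(y)Q(y)\,y^{b-a}\,d\nu(y)$ on polynomials of degree less than $a$. If $b-a$ is even, this form is positive definite. If $b-a$ is odd and $a$ is even, it pairs the even polynomials
perfectly with the odd ones. One of $a$ and $a-1$ is even, so the claim holds for $b\ge a$. For $a>b$, the relation $e_k=f_{k-1}$ $(k\ge2)$ gives $\Delta_{a,b}=\Delta_{b,a-1}$ and
$\Delta_{a-1,b-1}=\Delta_{b-1,a-2}$, which reduces us to the first case.

Adding $z$ to $h_{n-1}$ adds $\pm z\Delta_{a-1,b-1}$ to $\Delta_{a,b}$ when $a+b=n$. By the claim, a generic $z\in\C$ makes all these minors non-zero. Fix such a $z$.

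For $2\le k\le n-2$, put $x_k=h_k$ if $k$ is even and $x_k=e_k$ if $k$ is odd. Then $h_1,x_2,\dots,x_{n-2},h_{n-1}$ are coordinates over $\Z$ on the space of all $h$. Keep $h_1$ and $h_{n-1}$, and change each $x_k$ from $0$ to
$T^{c_k}$ with $0<c_k\le1$. All $s_\mu(h)$ have absolute value at most $1$, and $|\Delta_{a,b}(h)|=1$ for $a+b=n$. By \eqref{eq:uh}, the pattern $u[h]$ has top row $\lambda$, and
\[
\delta_{1,k}=k-c_k\quad(k\text{ even}),\qquad\delta_{k,1}=k-c_k\quad(k\text{ odd}).
\]
The patterns $\frac12(u[h]+\rho)$ are Toeplitz and interior, so their fibers are non-displaceable tori. On them, these $n-3$ coordinates fill a cube.
\end{proof}

\subsection{A displaceable monotone fiber}

\begin{proof}[Proof of Theorem~\ref{thm:D}(3)]
Let $u$ equal $0$ on $\{1,2\}\times\{1,2\}$, equal $2$ on $\{1,2\}\times\{3,4\}$, and equal $\rho$ elsewhere. It is the center of the Lagrangian face on which both blocks are constant, so $L_u$ is a monotone Lagrangian
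by \cite[Theorem B]{CK}. The pattern $(1-t)\rho+tu$ has $\delta_{1,1}=1-t$ and $\delta_{1,3}=3-t$, and $\delta_{a,b}=ab$ otherwise. For $m=3$ the list (N) is $(3,\,3-t,\,3-t,\,3-t)$, which is not tied for $t>0$.
Theorem~\ref{thm:B} applies.
\end{proof}

\section{Proof of the non-displaceability criterion}\label{sec:proof}

We prove Proposition~\ref{prop:floer} with the pearl complex of Biran and Cornea \cite{BC1}, oriented as in \cite{BC2}, and with Chekanov's homotopy \cite{Ch} (see \cite{Cha} for its pearl version).
We rely on these sources for the analysis. The point to check is that all counts are integers, so that they may be weighted by a character with values in any valued field.

Suppose that the time-one map of $H$ displaces $L$, and put $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$. Fix $E>\|H\|$ larger than all the $\omega(\beta_{v,w})$.

\smallskip
\noindent\textbf{Step 1. The complex.}
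Monotonicity enters the construction of the pearl complex and its product in two ways. It bounds the area of curves of given index. It also ensures that each non-constant disc or sphere has Maslov index at least two, so that
bubbling and passing to simple curves lower the dimension. We replace the first by counting only configurations of total area at most $E$. The second is Theorem~\ref{thm:NNU}(1). By Gromov compactness and regularity, this property
and the numbers $n_\beta$ persist, for curves of area at most $E$, under a small perturbation of $J$.

For a generic perturbation, the transversality, compactness and gluing results of \cite{BC1} therefore apply to these configurations, one class $\beta$ at a time. No virtual perturbations occur, and the signed counts are integers.

Choose a perfect Morse function on $L$. Let $\mathfrak d$ be the matrix, indexed by its critical points, that counts rigid pearly trajectories of area at most $E$, a trajectory of class $\beta$ having weight $\chi(\beta)$.
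Classes of area greater than $E$ have weight zero in the ring
\[
\mathcal R=\{x\in K\mid|x|\le1\}\big/\{x\in K\mid|x|<\ee^{-E}\}.
\]
Hence $\mathfrak d^2=0$ over $\mathcal R$, and the product, weighted in the same way, satisfies the Leibniz rule over $\mathcal R$.

\smallskip
\noindent\textbf{Step 2. The differential vanishes over $\mathcal R$.}
Write $\mathfrak d=\sum_{r\ge1}\mathfrak d_r$, where $\mathfrak d_r$ counts trajectories of Maslov index $2r$ and has degree $1-2r$ on $H^*(L;\mathcal R)$. We argue as in \cite{Bu,BC2}. If $\mathfrak d_1,\dots,\mathfrak d_{r-1}$ vanish, then the
Leibniz rule shows that $\mathfrak d_r$ is a derivation of the cup product. On $H^1(L;\mathcal R)$ we have
\[
\mathfrak d_1\alpha=\pm\sum_\beta n_\beta\,\chi(\beta)\,\alpha(\partial\beta)=0
\]
by \eqref{eq:char}, and $\mathfrak d_r\alpha=0$ for $r\ge2$ by degree. Since $H^1$ generates the cohomology of a torus, all $\mathfrak d_r$ vanish over $\mathcal R$. Thus every entry of $\mathfrak d$ has absolute value less than $\ee^{-E}$.

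\smallskip
\noindent\textbf{Step 3. The homotopy.}
Let $\kappa_r\colon\R\to[0,1]$, $r\ge0$, be a family of compactly supported functions, each first non-decreasing and then non-increasing, with $\kappa_0=0$ and $\kappa_r=1$ on $[-r,r]$ for $r\ge1$. Consider finite energy solutions of
\[
\partial_sw+J\bigl(\partial_tw-\kappa_r(s)X_{H_t}(w)\bigr)=0,\qquad w\colon\R\times[0,1]\to X,
\]
with boundary on $L$. Such a solution extends to a disc of some class $\beta$, and its energy is at most $\omega(\beta)+\|H\|$. In particular $\omega(\beta)\ge-\|H\|$. Since $H$ has no chords from $L$ to $L$, solutions of bounded
area exist only for bounded $r$.

After a generic small perturbation of the equation, let $\mathfrak k$ count rigid pearly trajectories of total area at most $E-\|H\|$ in which one disc is replaced by such a pair $(r,w)$. We again use the weights $\chi(\beta)$. In these
configurations and their limits, the $J$-holomorphic parts have total area at most $E$, so the analysis of Step 1 applies. The ends of the one-dimensional moduli spaces that do not cancel in pairs come from breaking of a gradient line and
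from $r=0$. The latter contribute the identity. Therefore
\[
\mathrm{id}=\mathfrak d\mathfrak k+\mathfrak k\mathfrak d+(\text{integer multiples of }\chi(\beta)\text{ with }\omega(\beta)>E-\|H\|).
\]
The entries of $\mathfrak k$ have absolute value at most $\ee^{\|H\|}$. By Step 2 and the ultrametric inequality, every entry on the right has absolute value less than $\ee^{\|H\|-E}<1$. This contradiction proves
Proposition~\ref{prop:floer}.\qed

\end{document}
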